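\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\tr}{\mathsf{T}}
\title{Two homophonic drums from one diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Buser, Conway, Doyle, and Semmler found two non-congruent plane
domains that have the same spectrum and sound alike when struck at
suitable points. We give a short proof of their theorem with a smaller
example. Both drums come from a single diagram of fifteen cells on
squared paper. The transplantation is given by a formula, and homophony
follows because a certain space of vectors has dimension one.
\end{abstract}

\section{Introduction}

Kac's question \cite{kac}, whether the frequencies of a drum determine
its shape, was answered in the negative by Gordon, Webb, and Wolpert
\cite{gww}, building on a method of Sunada \cite{sunada}. Buser, Conway,
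Doyle, and Semmler \cite{bcds} gave an elementary proof by
transplantation, and showed that it does not help to know also how
loudly each frequency sounds when the drum is struck at a given point.
We prove their result in the following form.

\begin{theorem}
There are two non-congruent simple polygons $\Omega$ and $\Omega'$ in
the plane that have the same Dirichlet spectrum and the same Neumann
spectrum, counting multiplicities. They are also \emph{homophonic}:
there are a point $P$ interior to both, and orthonormal bases of
Dirichlet eigenfunctions $\varphi_k$ on $\Omega$ and $\varphi'_k$ on
$\Omega'$, with matching eigenvalues, such that
$\varphi_k(P)=\varphi'_k(P)$ for every $k$.
\end{theorem}

In \cite{bcds}, a transplantation between domains of seven triangles is
checked edge by edge. Homophony then takes a second pair of diagrams,
with 21 triangles each, and a calculation of what two transplantations
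do to the value at the special point. Other elementary accounts of
isospectrality \cite{berard,chapman,aek} work with seven tiles, and for
homophony we know of no proof simpler than the original one. Here one
diagram serves for both drums and for the whole theorem, and neither
the edge-by-edge check of the transplantation nor the calculation at
the special point is needed. The ingredients taken from earlier work
are listed in Section \ref{sec:more}.

\section{The example}

Label fifteen tiles by the non-zero vectors $x=x_1x_2x_3x_4$ in
$\mathbb F_2^4$, and consider four linear involutions:
\[
\begin{array}{ll}
A:\ \text{add $x_2$ to $x_1$},\qquad &
B:\ \text{add $x_2+x_3$ to $x_4$},\\[2pt]
D:\ \text{add $x_1$ to $x_2$},\qquad &
C:\ \text{add $x_4$ to both $x_2$ and $x_3$}.
\end{array}
\]
As matrices, $D=A^\tr$ and $C=B^\tr$. Each tile is a copy of a
quadrilateral $T$ with sides $a,b,c,d$ in cyclic order. Throughout,
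$(m,M)$ stands for any one of $(a,A)$, $(b,B)$, $(c,C)$, $(d,D)$.
The gluing rule is:
\begin{quote}
Tile $Mx$ is the mirror image of tile $x$ in its side $m$, and the two
are glued there, unless $Mx=x$, in which case that side is boundary.
\end{quote}
When $T$ is a rectangle, the result is Figure \ref{fig}, a disc with two
slits. Each involution moves just eight vectors, so the sixteen dotted
edges are all the gluings.

\begin{figure}[ht]
\begin{verbatim}
            b        d        b        d        b

       a             +--------+--------+
                     |  0011  :  0010  |
       c             +........o========+
                     |  0101  :  0100  |
       a    +--------+........P........+--------+
            |  1001  :  1101  :  1100  :  1000  |
       c    +........Q........o========+========+
            |  1111  :  1011  :  1010  :  1110  |
       a    +........+--------+--------+........+
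            |  0111  |                 |  0110  |
       c    +........+                 +--------+
            |  0001  |
       a    +--------+
\end{verbatim}
\caption{The diagram. The letter on each grid line names the sides that
lie along it. Dotted edges are glued. Double lines are slits, with tips
at the points marked {\tt o}.}
\label{fig}
\end{figure}

To get a simple polygon we open the slits. Start from the rectangle with
$|a|=|c|=1$ and $|b|=|d|=2$, and call its corners $ab$ and $cd$
respectively $P$ and $Q$. Slide $P$ a little along the circumscribed
circle toward the corner $da$, and let $T$ be the resulting
quadrilateral. Its angles at $P$ and $Q$ are still right angles, while
the angle $bc$ is now $\pi/2-\delta$ for a small $\delta>0$. Take $T$
itself as tile $1101$ and lay out the others by reflection. This is
consistent, because the only cycles of glued tiles are the two around
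$P$ and $Q$, and the right angles make these close up.

For small $\delta$ the tiles meet only as the gluing prescribes. Indeed,
cells that are disjoint in the figure stay disjoint. Tiles glued in
succession around a vertex lie in successive sectors there, with total
angle $2\pi$ at $P$ and $Q$, $2\pi-4\delta$ at the tips of the slits,
and at most $3\pi/2+3\delta$ elsewhere. That leaves only pairs on
opposite sides of the long slit. Each bank of this slit stays straight,
since the angles at its midpoint are of type $cd$. So, seen from its
tip, tile $1000$ lies in the sector of $1100$ and tile $1110$ in the
sector of $1010$, and a gap of angle $4\delta$ separates these sectors.
The tiles therefore form a simple polygon, whose interior we call
$\Omega$.

For the second drum, rename the sides $a,b,c,d$ of $T$ as $d,c,b,a$ and
use the same diagram. The renaming exchanges the two right angles and
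keeps the acute angle at $bc$, so we again get a simple polygon
$\Omega'$, with $T$ as its tile $1101$. From now on we use the original
names. Then \emph{$\Omega'$ obeys the gluing rule with $M^\tr$ in place
of $M$}, and in its diagram the letters $P$ and $Q$ change places.

The diagram has four columns and six rows, and the renaming exchanges
the width and height of a cell. As $\delta\to0$, the bounding boxes of
$\Omega$ and $\Omega'$ thus tend to rectangles of sizes $4\times12$ and
$8\times6$. For small $\delta$ we get
$\operatorname{diam}\Omega>11>\operatorname{diam}\Omega'$, so the drums
are not congruent.

\section{Transplantation}

We use the usual weak definition. A Dirichlet eigenfunction with
eigenvalue $\lambda$ is a non-zero $f\in H^1_0(\Omega)$ such that
$\int\nabla f\cdot\nabla h=\lambda\int fh$ for all
$h\in H^1_0(\Omega)$; for Neumann eigenfunctions, replace $H^1_0$ by
$H^1$. Recall that a function that is $H^1$ on each tile lies in
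$H^1(\Omega)$ exactly when its traces agree along the glued sides, and
in $H^1_0(\Omega)$ exactly when they also vanish on the boundary sides.

Let $\tau_x$ be the isometry from $T$ to tile $x$ that respects the
names of the sides. Let $\varepsilon_x=\pm1$ be a checkerboard coloring
of Figure \ref{fig}. In the Dirichlet case, describe a function $f$ on
$\Omega$ by the fifteen functions $f_x=\varepsilon_x\,f\circ\tau_x$ on
$T$. Then $f\in H^1_0(\Omega)$ if and only if all the $f_x$ lie in
$H^1(T)$ and
\begin{equation}\label{eq:match}
f_{Mx}=-f_x\quad\text{on side $m$, for all $x$ and all $(m,M)$.}
\end{equation}
This is the matching condition when $Mx\ne x$ and the boundary condition
when $Mx=x$. Functions on $\Omega'$ are described in the same way, with
$M^\tr$ in place of $M$.

Transplant $f$ to the function $g$ on $\Omega'$ given by
\[
g_y=\sum_{x\ne0}U_{yx}f_x,\qquad
U_{yx}=\tfrac14\Bigl((-1)^{x\cdot y}+\tfrac13\Bigr).
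\]
The $15\times15$ matrix $U$ is symmetric. It is also orthogonal, so that
$U^2=I$: since $\sum_{x\neq0}(-1)^{x\cdot y}=-1$ for $y\ne0$, we have
\[
16\sum_{x\ne0}U_{yx}U_{zx}
=\sum_{x\ne0}(-1)^{x\cdot(y+z)}-\tfrac23+\tfrac{15}9
=\begin{cases}16&\text{if }y=z,\\0&\text{if }y\ne z.\end{cases}
\]
Moreover $x\cdot M^\tr y=Mx\cdot y$ and $M^2=I$, so
\begin{equation}\label{eq:commute}
g_{M^\tr y}=\sum_{x\ne0}U_{y,Mx}\,f_x=\sum_{x\ne0}U_{yx}\,f_{Mx}.
\end{equation}

If $f$ satisfies \eqref{eq:match}, then \eqref{eq:commute} gives
$g_{M^\tr y}=-g_y$ on side $m$, and hence $g\in H^1_0(\Omega')$. The
same reasoning applies in the other direction, so $U$ is a bijection
from $H^1_0(\Omega)$ to $H^1_0(\Omega')$. Being orthogonal, it preserves
both
\[
\int_\Omega fh=\sum_x\int_T f_xh_x
\quad\text{and}\quad
\int_\Omega\nabla f\cdot\nabla h=\sum_x\int_T\nabla f_x\cdot\nabla h_x .
\]
It therefore takes an orthonormal basis of Dirichlet eigenfunctions on
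$\Omega$ to one on $\Omega'$ with the same eigenvalues.

In the Neumann case omit the factors $\varepsilon_x$. Then $H^1(\Omega)$
is described by \eqref{eq:match} with a plus sign, and the argument is
unchanged.

It remains to prove homophony. Let $v\in\mathbb R^{15}$ agree with
$\varepsilon$ on the four cells around $P$ in Figure \ref{fig} and vanish
on the others, and define $w$ likewise from the four cells around $Q$.
Then $v_{Ax}=v_{Bx}=-v_x$ for all $x$. By \eqref{eq:commute}, the vector
$u=Uv$ satisfies
\[
u_{Dy}=u_{Cy}=-u_y\quad\text{for all }y.
\]
Any such vector is a multiple of $w$: it vanishes at $y$ unless both $D$
and $C$ move $y$, that is, unless $y_1=y_4=1$; these are the four cells
around $Q$, and on them it alternates in sign. As $U$ is an orthogonal
involution and $|v|=|w|$, we conclude that $Uv=\eta w$ and $Uw=\eta v$
for one fixed sign $\eta$.

Now let $f$ be a Dirichlet eigenfunction and $g$ its transplant. Since
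$U$ is symmetric,
\[
\sum_y w_yg_y=\eta\sum_x v_xf_x\quad\text{on }T.
\]
The left side involves only the four tiles of $\Omega'$ around $P$, and
the right side only the four tiles of $\Omega$ around $P$.
Eigenfunctions are continuous at interior points, so evaluating at the
corner $P$ gives $4g(P)=4\eta f(P)$. Take for $\varphi'_k$ the
transplant of $\eta\varphi_k$, and the theorem is proved. \qed

\section{More about the example}\label{sec:more}

Exchanging $v$ and $w$ in the last paragraph shows that the same bases
also satisfy $\varphi_k(Q)=\varphi'_k(Q)$. So the drums are homophonic
at two points at once, and cannot be told apart even by striking at $P$
and listening at $Q$.

Transplantation is due to Buser \cite{buser}. Its formulation in Sobolev
spaces is B\'erard's \cite{berard}; see also Arendt, ter Elst, and
Kennedy \cite{aek}. From \cite{bcds} we have taken the checkerboard
signs, the choice of an interior vertex as the special point, and the
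idea of combining two complementary transplantations into one that
preserves norms. The group $L_4(2)$ appears there too, for domains of
fifteen triangles with no interior vertex, and the two propellers of
that paper already differ only by a renaming of sides. Rectangular
tiles are familiar from the seven-tile examples \cite{gt}.

Our $U$ is the Fourier transform on $\mathbb F_2^4$, corrected for the
missing zero vector. Its entry $U_{yx}$ depends only on whether the
point $x$ lies on the hyperplane $y^\perp$. That incidence in a finite
projective space supplies the transplantation, for all seventeen
families of \cite{bcds}, was made explicit by Giraud \cite{giraud}, who
also allowed tiles with more than three sides and gluings with cycles.
Fan, Kong, and Xi \cite{fkx} have recently used a related orbit argument
to compare two points of a single manifold.

What we have added is the choice of the four involutions, which gives a
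pair that we have not found in the literature (Conway's catalogue
\cite{doyle} uses three involutions), and the one-dimensionality
argument. The latter explains why the special values agree: each drum
has exactly one interior vertex of type $ab$, so an orthogonal
transplantation has to match them.

\end{document}
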